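# Spreading of high frequency vibrations in vitreous silica and other polar glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an analytical study of the spreading of vibrational energy in an infinite harmonic glass of charged atoms, such as vitreous silica. The network topology is arbitrary, and the force constants contain an independent random part of any nonzero size. We prove that in every frequency window, at the boson peak as well as at the band edges, the Coulomb forces make the mean square radius of an excitation grow at least as $t^{4/21-o(1)}$. Along a sequence of times it grows at least as $t^{2/3-o(1)}$, the law predicted by Levitov for weakly coupled oscillators. Neither a small parameter nor a model line shape is used.

---

The thermal anomalies of glasses, notably the plateau in the conductivity and the excess of modes called the *boson peak*, raise the question of how far a vibration can carry energy through a disordered solid. The usual picture divides the harmonic spectrum into propagating, diffusive and localized modes, with a mobility edge between the last two classes [1].

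Vitreous silica has been the main test case. Its first inelastic x-ray spectra were read both as evidence of propagating sound [2] and as a crossover to localized modes [3]. Dell'Anna, Ruocco, Sampoli and Viliani [4] simulated samples of up to 5184 atoms. From the dispersion of the longitudinal and transverse current spectra, and from the difference between them, they concluded that the modes are not localized up to $Q=5$ nm$^{-1}$. Later experiments found strong scattering near the boson peak [5], and simulations show localized modes at the band edges [6]. However, a line shape measures the dephasing of a plane wave, not the distance travelled by its energy, and a box of a few nanometres cannot reveal slow spreading.

Silica is also polar, so its force constants decay as $r^{-3}$. Levitov [7] argued that such forces destroy localization, and his renormalization group for weakly coupled dipoles gives $r\sim t^{1/3}$. Related scaling theories [8] and numerical work [9] support this picture. The rigorous results known to us treat other situations: localization with power-law hopping [10], ensembles with independent long-range entries [11], and extended states in the weakly disordered short-range Anderson model [12]. The difficulty in a polar glass is that the surrounding medium might screen the dipole of a mode and leave it "dark" [13].

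This letter replaces the spectral evidence of Ref. [4] against localization by a lower bound on the *rate* of spreading, valid at all frequencies and at any strength of disorder. The main step is to exclude screening, by combining a commutator estimate of Janson–Wolff type [14] with subharmonicity, as used for Lyapunov exponents in Ref. [15]. We also use averaging over one force constant and the tuning of resonances [16], and the ideas of Ref. [17] that relate slow spreading to state counting and localization.

We consider atoms of charge $q_i$ and mass $m_i$, with equilibrium positions $x_i\in\mathbb R^3$ at least $r_0>0$ apart. Put $e_i=q_i/\sqrt{m_i}$. In mass-weighted displacements the dynamical matrix is
$$H=H^0+\sum_b \xi_b\,v_bv_b^{T}. \tag{1}$$
Our assumptions are the following, with all bounds uniform over the atoms and the realizations.

*i)* $H^0$ is real and symmetric. The $e_i$ and the diagonal $3\times3$ blocks are bounded, and for $i\ne j$
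$$H^0_{ij}=e_ie_j\,T(x_i-x_j)+O(|x_i-x_j|^{-4}),\qquad T(x)=\frac{|x|^2\mathbf 1-3xx^T}{|x|^5}. \tag{2}$$

*ii)* The index $b$ labels internal coordinates located at points $x_b$, with a bounded number per unit cube. Each $v_b$ is a real vector of bounded norm, supported within a fixed distance of $x_b$. Its dipole $d_b=\sum_i e_iv_b(i)$ is nonzero.

*iii)* The structure, meaning the atoms, $H^0$ and the coordinates, has a translation invariant probability law. The $\xi_b$ are independent of the structure and of each other. Their common density $\rho$ is supported on $[-\Delta,\Delta]$ and lies there between two positive constants. The width $\Delta>0$ is arbitrary.

For silica, Eq. (2) holds for the potential of Vashishta *et al.* [18] with untruncated Coulomb forces. The diagonal blocks are bounded because the charges group into neutral SiO$_{4/2}$ units. The stretch of a Si–O bond along the unit vector $n$ has $d_b=(q_{\rm Si}/m_{\rm Si}-q_{\rm O}/m_{\rm O})\,n\neq0$, and bent bond angles can be included as well.

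The matrix $H$ is bounded. Indeed, smearing each dipole over a ball of radius $r_0/2$ leaves the mutual interactions unchanged, and the electrostatic energy of a polarization field is at most $2\pi$ times its squared $L^2$ norm. The remaining terms have summable rows. We fix $\Lambda$ with $\|H\|\le\Lambda$. The letters $c,C$ denote positive constants independent of the lengths and dampings that are varied below.

Define
$$G(z)=(H-z)^{-1},\qquad \Phi_b=Gv_b,\qquad g_{ab}=(v_a,Gv_b).$$
Driving the coordinate $b$ at frequency $\omega=\sqrt\lambda$, with a uniform friction $\eta/\omega$, produces the steady displacement $\Phi_b(\lambda+i\eta)$. Thus $1/\eta$ plays the role of a lifetime. Let $\langle\cdot\rangle$ denote the expectation of the sum over the $b$ with $x_b\in[0,1)^3$, and let $\chi_b^L$ project on the atoms farther than $L$ from $x_b$. For a bounded open interval $I$ of squared frequencies we put
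$$P(L,\eta)=\frac\eta\pi\Big\langle\int_I\|\chi_b^L\Phi_b(\lambda+i\eta)\|^2d\lambda\Big\rangle, \tag{3}$$
$$M(\eta)=\frac\eta\pi\Big\langle\int_I\sum_i|x_i-x_b|^2\,|\Phi_b(\lambda+i\eta)_i|^2d\lambda\Big\rangle\ \ge\ L^2P(L,\eta).$$
So $P$ measures the power absorbed beyond the distance $L$, and $M$ is its mean square radius, up to normalization. Without the projector, Eq. (3) tends as $\eta\to0$ to the spectral weight $\nu(I)=\langle(v_b,\mathbf 1_I(H)v_b)\rangle$.

**Theorem.** *Let $\nu(I)>0$ and $0<\epsilon<1/3$.*

*(a) For each $\alpha\in(0,1/3)$ there is $c>0$ such that, for every sufficiently small $\eta$,*
$$P(\eta^{-\alpha},\eta)\ge c\qquad\text{or}\qquad P(\eta^{-1/3+\alpha+\epsilon},\eta)\ge\eta^{3\alpha+\epsilon}.$$

*(b) For every sufficiently small $\eta_1$ there is $\eta\in[\eta_1^{4/\epsilon},\eta_1]$ with*
$$P(\eta^{-1/3+\epsilon},\eta)\ge\eta^{\epsilon}.$$

Taking $\alpha=2/21$ in (a), and using (b), we obtain
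$$M(\eta)\ge\eta^{-4/21+3\epsilon}\ \text{ for all small }\eta,\qquad M(\eta)\ge\eta^{-2/3+3\epsilon}\ \text{ for the }\eta\text{ of (b)}. \tag{4}$$

The proof begins with two deterministic facts about the response at large distance. We write $\|\cdot\|_n$ for the Schatten norms.

**Lemma 1.** *Let $B$ be a cube of side $L\ge1$, and let $s={\rm dist}(z,[-\Lambda,\Lambda])>0$. Then*
$$\sum_{x_i\in B}\ \sum_{{\rm dist}(x_j,B)\ge L}|G_{ij}(z)|^2\le C(s^{-4}+s^{-6}). \tag{5}$$

*Proof.* Let $\phi$ be multiplication by $\max\{0,1-{\rm dist}(x,B)/L\}$, and put $A_1=[\phi,H]$, $A_2=[\phi,A_1]$. Then
$$[\phi,[\phi,G]]=-GA_2G+2GA_1GA_1G .$$
The left side has blocks $(\phi_i-\phi_j)^2G_{ij}$, which equal $G_{ij}$ for the pairs in Eq. (5). By Hölder's inequality it suffices to show that $\|A_2\|_2\le C$ and $\|A_1\|_4\le C$.

With $r=|x_i-x_j|$, the blocks of $A_n$ are at most $Cr^{-3}\min(1,r/L)^n$. They vanish unless $i$ or $j$ is one of the $O(L^3)$ atoms with $\phi\ne0$. Hence
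$$\|A_2\|_2^2\le CL^3(L^{-4}L+L^{-3})\le C.$$
In the same way, the part of $A_1$ with $r>L$ has bounded second, and hence fourth, Schatten norm.

The part $A$ with $r\le L$ involves $O(L^3)$ atoms and has blocks at most $CL^{-1}(1+r)^{-2}$. Convolution in three dimensions gives $|(A^TA)_{ij}|\le CL^{-2}(1+r)^{-1}$. Therefore $\|A\|_4^4=\|A^TA\|_2^2\le CL^{-4}L^3L\le C$. ∎

By translation invariance, Lemma 1 gives $P(L,\eta)\le C(\eta)L^{-3}$. Thus $M(\eta)$ is finite for every $\eta>0$, and Eq. (4) describes real spreading, not a divergence caused by the dipolar tail.

The second lemma shows that the medium cannot screen this tail.

**Lemma 2.** *For each $\delta>0$ there is $\gamma\in(0,1)$ with the following property. For each bounded interval $J$ there is a bounded open set $U\subset\mathbb C$, with closure disjoint from $[-\Lambda,\Lambda]$, such that the following holds. Let $u,v$ be real vectors of norm at most $C_0$, let $g(z)=(u,G(z)v)$, and suppose that*
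$$|(u,Hv)|\ge L^{-3}/C_0,\qquad \int_U|g|^2\le C_0L^{-6}. \tag{6}$$
*If $L$ and $1/\eta$ exceed a threshold depending only on $\delta,J,\Lambda,C_0$, then $|g(\lambda+i\eta)|\ge L^{-3-\delta}$ on a subset of $J$ of length at least $\gamma|J|$.*

*Proof.* Choose $\gamma$ with $(3+\delta)(1-3\sqrt\gamma)>3$. Let $S$ be the vertical segment above the centre of $J$ between the heights $\sqrt\gamma|J|$ and $2\sqrt\gamma|J|$. Take $U$ connected and containing both $S$ and the circle $|z|=\Lambda+1$.

Suppose that the conclusion fails along a sequence of examples with $L\to\infty$ and $\eta\to0$. Then the set
$$X=\{\lambda\in J:|g(\lambda+i\eta)|<L^{-3-\delta}\}$$
satisfies $|J\setminus X|<\gamma|J|$. Seen from any $z\in S$, the harmonic measures of $\mathbb R\setminus J$ and of $J\setminus X$ are at most $8\sqrt\gamma/\pi$ and $\sqrt\gamma/\pi$. So $X$ has harmonic measure at least $1-3\sqrt\gamma$.

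Write $g=(g_+-g_-)/4$ with $g_\pm=(u\pm v,G(u\pm v))$. In the upper half plane ${\rm Im}\,g_\pm\ge0$, so $|g_\pm+i|\ge\max(1,|g_\pm|)$. Hence the analytic function
$$f=\frac{g}{(g_++i)(g_-+i)}$$
obeys $|f|\le\min(1,|g|)$ there. Since $\log|f|$ is subharmonic and nonpositive,
$$|f(z+i\eta)|\le L^{-(3+\delta)(1-3\sqrt\gamma)}\qquad(z\in S).$$
The $g_\pm$ are uniformly bounded at these points. Thus $L^3g(z+i\eta)\to0$ on $S$.

By Eq. (6) the functions $L^3g$ are bounded in $L^2(U)$, so a subsequence converges locally uniformly in $U$. The limit is analytic and vanishes on $S$, hence throughout $U$. It follows that
$$L^3(u,Hv)=-\frac1{2\pi i}\oint_{|z|=\Lambda+1}z\,L^3g(z)\,dz\to0,$$
which contradicts Eq. (6). ∎

We now bring in the random force constants. By the rank-one resolvent formula,
$$g_{bb}(z)=\frac1{\xi_b-\kappa_b(z)},\qquad {\rm Im}\,g_{bb}(\lambda+i\eta)=\eta\|\Phi_b\|^2, \tag{7}$$
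where $\kappa_b$ and $\Phi_b/g_{bb}$ do not depend on $\xi_b$. Both $g_{bb}$ and $\kappa_b$ map the upper half plane into itself. By the theorems of Fatou and Privalov [19], they have finite boundary values for almost every $\lambda$, and these equal any given real number only on a null set.

The average of $\pi^{-1}{\rm Im}\,g_{bb}$ over $\xi_b$ is
$$w_b(z)=\frac1\pi\int\rho(\xi)\,{\rm Im}\frac1{\xi-\kappa_b(z)}\,d\xi\ \le\ \sup\rho .$$
This is the Poisson integral of the $\xi_b$-averaged spectral measure of $v_b$. Being bounded, it has a boundary value $w_b(\lambda)$ that is the density of this measure.

We equip the triples (realization, $b$, $\lambda$) with the finite measure $\langle\int_I d\lambda\,\cdot\,\rangle$. Since $\langle\int_Iw_b\,d\lambda\rangle=\nu(I)>0$, the set
$$D=\{w_b(\lambda)>0\}$$
has positive measure. Along a sequence $\eta\to0$, we say that a property holds on *most* of a set if the measure of the part where it fails tends to zero.

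The quantity $\|\Phi_b\|^2$ plays the role of the number of atoms that take part in the response. The next lemma shows that, when this number is not too large, distant resonances must carry energy away.

**Lemma 3.** *Let $\eta\to0$ along a sequence, and let $K=K(\eta)\ge1$ satisfy $\eta K\to0$. Suppose that $\|\Phi_b(\lambda+i\eta)\|^2\le K$ on most of $D$. Put $L=(\eta K)^{-1/3}$. Then, for each $\delta>0$ and all small $\eta$ in the sequence,*
$$P(L,\eta)\ge L^{-\delta}/K. \tag{8}$$

*Proof.* It suffices to obtain the bound $cL^{-2\delta}/K$ for every $\delta$. Let $\gamma$ be given by Lemma 2. There are three steps.

*i) Coordinates that can be tuned to resonance.* By Eq. (7), ${\rm Im}\,g_{bb}\le L^{-3}\to0$ on most of $D$. So the boundary values of $g_{bb}$ and $\kappa_b$ are real almost everywhere on $D$. There $w_b>0$ forces $|\kappa_b|\le\Delta$, and equality holds only on a null set. Hence, for some $\mu>0$, the subset $D'\subset D$ where the boundary values satisfy $|\kappa_b|\le\Delta-2\mu$ and $|g_{bb}|\le1/(2\mu)$ has positive measure.

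Call $\lambda$ *good* for $b$ if, at $z=\lambda+i\eta$,
$$|\kappa_b|\le\Delta-\mu,\qquad|g_{bb}|\le1/\mu,\qquad\|\Phi_b\|^2\le K.$$
Most of $D'$ is good. At a good point Eq. (7) also gives
$$|g_{bb}|\ge1/(2\Delta),\qquad{\rm Im}\,\kappa_b\le4\Delta^2L^{-3}. \tag{9}$$

Given an interval $J\subset I$ and a vector $d\ne0$, call $b$ *marked* if $|d_b-d|\le|d|/100$ and the section of $D'$ at $b$ fills $J$ apart from a length $\gamma|J|/8$. By the Lebesgue density theorem, every $b$ whose section has positive length is marked for some rational $J$ and $d$. There are countably many choices, so we can fix one for which the marked coordinates have positive mean density. They form a stationary point process that does not depend on $\eta$.

*ii) Unscreened pairs.* Let $B_1=[0,L)^3$ and $B_2=B_1+100L\,d/|d|$. By the mean ergodic theorem, the densities of marked points in the two cubes converge in mean square to the same translation invariant random variable, which has positive mean. So the expected number of marked pairs $(a,b)$ in $B_1\times B_2$ is at least $cL^6$.

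We discard the coordinates for which the points of $J$ that are not good have length greater than $\gamma|J|/4$. By Markov's inequality, the mean density of marked coordinates discarded tends to zero. This removes $o(L^6)$ pairs on average.

For a marked pair, $x_b-x_a$ makes an angle smaller than $0.02$ with $d$. Equation (2) then gives, for large $L$,
$$|(v_a,Hv_b)|=|d_a\cdot T(x_a-x_b)\,d_b|+O(L^{-4})\ge cL^{-3}.$$
Lemma 1, applied to a slight enlargement of $B_1$, gives $\sum_{a\in B_1,\,b\in B_2}\int_U|g_{ab}|^2\le C$. Thus at most $CL^6/C_0$ pairs violate the second condition in Eq. (6). For $C_0$ large, an expected number $cL^6$ of the remaining pairs satisfy both conditions.

Let $\mathcal G_{ab}(\lambda)$ be the event that $\lambda$ is good for both $a$ and $b$ and that $|g_{ab}(\lambda+i\eta)|\ge L^{-3-\delta}$. For each of the pairs just found, Lemma 2 shows that it occurs on a subset of $J$ of length at least $\gamma|J|/2$. Therefore
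$$\mathbb E\sum_{a\in B_1,\,b\in B_2}\int_J\mathbf 1_{\mathcal G_{ab}(\lambda)}\,d\lambda\ge cL^6. \tag{10}$$

*iii) Resonance.* Fix the structure, $a$, $b$ and $z=\lambda+i\eta$. We claim that the expectation over the $\xi$'s satisfies
$$\mathbb E_\xi|g_{ab}|^2\ge cL^{-2\delta}\,{\rm Prob}_\xi(\mathcal G_{ab}). \tag{11}$$
On the part of $\mathcal G_{ab}$ where $|g_{ab}|$ exceeds a small constant $c_1$, the corresponding bound is immediate. Consider the part where $|g_{ab}|\le c_1$.

The $2\times2$ matrix $\mathbf g$ with entries $g_{aa},g_{ab},g_{bb}$ has positive definite imaginary part, so it is invertible. The rank-two resolvent formula gives
$$\mathbf g^{-1}=\begin{pmatrix}\xi_a-\sigma_a&-\tau\\-\tau&\xi_b-\sigma_b\end{pmatrix},\qquad g_{ab}=\frac{\tau}{(\xi_a-\sigma_a)(\xi_b-\sigma_b)-\tau^2}, \tag{12}$$
where $\sigma_a,\sigma_b,\tau$ do not depend on $\xi_a,\xi_b$. Since $|g_{aa}|$ and $|g_{bb}|$ are bounded above and below, inverting $\mathbf g$ shows that $|\tau|=|g_{ab}/\det\mathbf g|$ is comparable to $|g_{ab}|$. It also shows that $\sigma_a=\kappa_a+O(|\tau|^2)$, and likewise for $b$.

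Put $s=L^{-3}+|\tau|$. For $c_1$ small and $L$ large, goodness and Eq. (9) give
$$|{\rm Im}\,\sigma_{a}|,\ |{\rm Im}\,\sigma_{b}|\le Cs,\qquad|{\rm Re}\,\sigma_{a}|,\ |{\rm Re}\,\sigma_{b}|\le\Delta-s.$$
Now draw $\xi_a,\xi_b$ afresh. With probability at least $cs^2$ they fall within $s$ of ${\rm Re}\,\sigma_a$ and ${\rm Re}\,\sigma_b$, and then Eq. (12) gives $|g_{ab}|\ge c|\tau|/s^2$. So, on the event considered, the conditional mean of $|g_{ab}|^2$ given all the other variables is at least
$$c\,|\tau|^2/s^2\ge cL^{-2\delta}.$$
Taking the expectation proves Eq. (11).

Finally, $\sum_{b\in B_2}|g_{ab}|^2\le C\|\chi_a^L\Phi_a\|^2$ for $a\in B_1$. Translation invariance and Eqs. (10) and (11) give
$$L^3P(L,\eta)\ge c\,\eta\,L^{6-2\delta}.$$
Since $\eta L^3=1/K$, the lemma follows. ∎

It remains to show that slow spreading would keep $K$ small. We abbreviate $\Phi(\eta)=\Phi_b(\lambda+i\eta)$. For $R\ge1$ and $0<\eta\le\eta_0$ define
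$$p=\frac{\|\chi_b^R\Phi(\eta)\|^2}{\|\Phi(\eta)\|^2},\qquad h=\eta_0^2\,\|(1-\chi_b^R)\,G(\lambda+i\eta_0)\|_2^2 .$$
The resolvent identity reads $\Phi(\eta)=\Phi(\eta_0)+i(\eta-\eta_0)G(\lambda+i\eta_0)\Phi(\eta)$. Applying it inside the ball of radius $R$, and using the definition of $p$ outside, we find
$$(1-\sqrt p-\sqrt h)\,\|\Phi(\eta)\|\le\|\Phi(\eta_0)\|. \tag{13}$$

The ratio $p$ does not depend on $\xi_b$, so averaging over $\xi_b$ with Eq. (7) gives the first relation below. The other two follow from the spectral theorem, since the ball contains $O(R^3)$ atoms:
$$\Big\langle\int_I w_b(\lambda+i\eta)\,p\,d\lambda\Big\rangle=P(R,\eta),\qquad\Big\langle\int_Ih\,d\lambda\Big\rangle\le C\eta_0R^3,\qquad\Big\langle\int_I\|\Phi(\eta_0)\|^2d\lambda\Big\rangle\le\frac C{\eta_0}. \tag{14}$$

*Proof of (a).* Decreasing $\epsilon$ strengthens the statement, so we may assume $3\alpha+\epsilon<1$. Put $R=\eta^{-\alpha}$. If (a) is false, there is a sequence $\eta\to0$ along which $P(R,\eta)\to0$ and the second alternative fails.

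Take $\eta_0=\eta^{3\alpha+\epsilon/4}$ and $K=\eta^{-3\alpha-\epsilon/2}$. Almost everywhere on $D$ we have $w_b(\lambda+i\eta)\to w_b(\lambda)>0$. Hence Eq. (14) and Markov's inequality show that, on most of $D$,
$$p\le1/16,\qquad h\le1/16,\qquad\|\Phi(\eta_0)\|^2\le K/4.$$
There Eq. (13) gives $\|\Phi(\eta)\|^2\le K$. Lemma 3 with $\delta=\epsilon$ now yields
$$P(\eta^{-1/3+\alpha+\epsilon/6},\eta)\ge\eta^{3\alpha+5\epsilon/6}.$$
Since $P$ decreases with distance, the second alternative holds, a contradiction. ∎

*Proof of (b).* Suppose that (b) fails along a sequence $\eta_1\to0$. Put $\eta_n=2^{1-n}\eta_1$, and let $\eta=\eta_N$ be the last of these numbers that is at least $\eta_1^{4/\epsilon}$. For $2\le n\le N$, use Eq. (13) with the dampings $\eta_n,\eta_{n-1}$ and the radius $R_n=\eta_n^{-1/3+\epsilon}$.

By Eq. (14) and our supposition, the integrals of $w_b(\lambda+i\eta_n)p_n$ and of $h_n$ are at most $\eta_n^\epsilon$ and $C\eta_n^{3\epsilon}$. The Cauchy–Schwarz inequality and a geometric sum give
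$$\Big\langle\int_I\sum_{n=2}^N\Big(\sqrt{w_b(\lambda+i\eta_n)\,p_n}+\sqrt{h_n}\Big)d\lambda\Big\rangle\le C\eta_1^{\epsilon/2}\to0 .$$
On most of $D$ we have $w_b(\lambda+i\eta_n)\ge w_b(\lambda)/2>0$ for all $n$. Hence $\sum_n(\sqrt{p_n}+\sqrt{h_n})\le1/2$ on most of $D$. Multiplying the inequalities (13) gives $\|\Phi(\eta)\|\le2\|\Phi(\eta_1)\|$ there.

Take $K=\eta^{-\epsilon/2}$, which is at least $c\,\eta_1^{-2}$. The last bound in Eq. (14) shows that $\|\Phi(\eta)\|^2\le K$ on most of $D$. Lemma 3 with $\delta=\epsilon$ gives
$$P(R_N,\eta)\ge P(\eta^{-1/3+\epsilon/6},\eta)\ge\eta^{5\epsilon/6}>\eta^\epsilon,$$
a contradiction. ∎

The same bounds hold for a pulse in the undamped glass. Let the closure of $I$ lie in $(0,\infty)$. Let $F$ be a smooth filter, compactly supported in $(0,\infty)$ and equal to $1$ near that closure. An impulse on the coordinate $b$ produces the filtered displacement
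$$u_b(t)=F(H)H^{-1/2}\sin(H^{1/2}t)\,v_b,$$
whose transform is $\int_0^\infty e^{i\zeta t}u_b(t)\,dt=G(\zeta^2)F(H)v_b$.

On the curve $\zeta^2=\lambda+i\eta$, $\lambda\in I$, this transform differs from $\Phi_b$ by a vector of bounded norm, and ${\rm Im}\,\zeta\ge2c\eta$. The curve is a monotone graph, so its arc length is a Carleson measure for the half plane ${\rm Im}\,\zeta>c\eta$, with a uniform constant. Carleson's embedding theorem [19] and Plancherel's identity give
$$P(L,\eta)\le C\eta+C\eta\int_0^\infty e^{-2c\eta t}\,\big\langle\|\chi_b^Lu_b(t)\|^2\big\rangle\,dt .$$
The term $C\eta$ is negligible against the bounds that lead to Eq. (4). That equation therefore holds, up to constants, for the mean square radius of the pulse averaged over times $t\sim1/\eta$.

The result has limits. It concerns disorder averages, and it needs untruncated Coulomb forces and the independent component $\xi_b$, however small. Neither was present in the simulation of Ref. [4]. It does not imply ballistic motion or determine the linewidth. The threshold in $\eta$ is not explicit, and in some windows it may lie below the anharmonic damping of a real sample. We have not proved the exponent $2/3$ at every time, and we do not expect $4/21$ to be optimal.

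To sum up, for a harmonic polar glass of the form (1):

*i)* Vibrational energy spreads without bound in every window of nonzero spectral weight. This extends the conclusion of Ref. [4] from the acoustic region of a finite sample to the whole spectrum of the infinite solid.

*ii)* The mean square radius is at least $t^{4/21-o(1)}$ at all large times, with an exponent independent of frequency, topology and disorder.

*iii)* Every range of times $[t_1,t_1^{4/\epsilon}]$ with $t_1$ large contains a time $t$ at which a fraction at least of order $t^{-\epsilon}$ of the excitation lies beyond the distance $t^{1/3-\epsilon}$. Levitov's exponent thus holds as a lower bound without any weak-coupling assumption.

*iv)* A crossover to strong scattering at the boson peak cannot be a crossover to permanent confinement.

---

[1] P. B. Allen, J. L. Feldman, J. Fabian and F. Wooten, Philos. Mag. B **79**, 1715 (1999).

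[2] P. Benassi *et al.*, Phys. Rev. Lett. **77**, 3835 (1996).

[3] M. Foret, E. Courtens, R. Vacher and J.-B. Suck, Phys. Rev. Lett. **77**, 3831 (1996).

[4] R. Dell'Anna, G. Ruocco, M. Sampoli and G. Viliani, Phys. Rev. Lett. **80**, 1236 (1998); cond-mat/9801210.

[5] B. Rufflé *et al.*, Phys. Rev. Lett. **90**, 095502 (2003), on densified silica; G. Baldi *et al.*, *ibid.* **104**, 195501 (2010).

[6] S. N. Taraskin and S. R. Elliott, Phys. Rev. B **56**, 8605 (1997).

[7] L. S. Levitov, Europhys. Lett. **9**, 83 (1989); Phys. Rev. Lett. **64**, 547 (1990); cond-mat/9908178.

[8] A. L. Burin and L. A. Maksimov, JETP Lett. **50**, 338 (1989); I. L. Aleiner, B. L. Altshuler and K. B. Efetov, Phys. Rev. Lett. **107**, 076401 (2011).

[9] X. Deng, B. L. Altshuler, G. V. Shlyapnikov and L. Santos, Phys. Rev. Lett. **117**, 020401 (2016).

[10] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); H. Jiang and Y. Shi, arXiv:2612.05335.

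[11] J. Fan, F. Yang and J. Yin, arXiv:2604.12248.

[12] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026).

[13] M. I. Stockman, S. V. Faleev and D. J. Bergman, Phys. Rev. Lett. **87**, 167401 (2001).

[14] S. Janson and T. H. Wolff, Ark. Mat. **20**, 301 (1982).

[15] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[16] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); M. Aizenman and S. Warzel, arXiv:1104.0969 and arXiv:1412.3681.

[17] I. Guarneri, Europhys. Lett. **10**, 95 (1989); Y. Last, J. Funct. Anal. **142**, 406 (1996); F. Germinet and A. Klein, Duke Math. J. **124**, 309 (2004).

[18] P. Vashishta, R. K. Kalia, J. P. Rino and I. Ebbsjö, Phys. Rev. B **41**, 12197 (1990).

[19] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, New York, 1981), Chaps. I and II.
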